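# A finitary translation of the π-calculus into an immobile process algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek translated the π-calculus with implicit matching compositionally into $\mathrm{CCS}_\gamma$, up to strong barbed bisimilarity, using an infinite sum for each input prefix. He conjectured that infinite sums and infinite sets of recursion equations can be avoided, at the expense of upgrading $\mathrm{CCS}_\gamma$. We prove the conjecture in a strong form. Our translation has linear size, adds a single guarded equation, and is finitely branching whenever the source recursion is guarded. The only upgrade is that the result of a synchronisation may be relabelled and synchronise again. We also prove that some such upgrade is necessary: finite contexts force synchronisations with unboundedly many participants. The translation extends to the full π-calculus using the triggering operator, and we show that without triggering no valid translation of the full calculus exists.

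## 1. Introduction

A translation $\mathcal T$ is *compositional* if for each source operator $g$ there is a target context $C_g$ with
$$\mathcal T(g(P_1,\dots,P_n))=C_g[\mathcal T(P_1),\dots,\mathcal T(P_n)].$$
It is *valid up to* an equivalence if it is compositional and every $\mathcal T(P)$ is equivalent to $P$.

### Previous results

The best previous results known to me are those of van Glabbeek [1].

* The π-calculus with implicit matching, $\pi_{\rm IM}$, has a translation into $\mathrm{CCS}_\gamma$ that is valid up to strong barbed bisimilarity.
* The same holds for the full π-calculus if the triggering operator of Meije is added to the target.
* No valid translation into CCS exists, even up to strong reduction bisimilarity.

The last result refutes an earlier encoding of Banach and van Breugel. Roscoe's translation into CSP is not compositional. Both are discussed in [1]. Ferrari, Montanari and Quaglia [4] give the π-calculus a semantics in a standard SOS format, using a special-purpose operator for name instantiation.

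The translation in [1] is infinitary: the image of $x(y).P$ contains one copy of $\mathcal T(P)$ for every name that could be received. The conclusion of [1] asks

> whether infinite sums or infinite sets of recursion equations can be avoided in the target language if we rule them out in the source language. My conjecture is that this is possible, but at the expense of further upgrading $\mathrm{CCS}_\gamma$, say to $\mathrm{aprACP}_R^\tau$.

### New results

In $\mathrm{CCS}_\gamma$, a relabelling must send the result of a synchronisation to another such result or to $\tau$. Let $\mathrm{CCS}_\gamma^+$ be $\mathrm{CCS}_\gamma$ with this one requirement removed. All its operators are available in ACP with renaming and abstraction.

**Theorem 1.** There is a translation of $\pi_{\rm IM}$ into an instance of $\mathrm{CCS}_\gamma^+$, valid up to strong barbed bisimilarity, with the following properties.

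1. Every context $C_g$ is finite, has a bounded number of operator symbols, and contains each hole exactly once.
2. The target has one equation for each source equation, plus one fixed guarded equation. All sums are finite.
3. All relabellings are functions. If the source names are the natural numbers, then the relabellings, the restriction sets and $\gamma$ are computable.
4. If the source recursion is guarded, so is the target recursion, and every state reachable from a translated process has finitely many transitions.

With triggering added to the target, the same holds for the full π-calculus.

This proves the conjecture, and it needs neither the relational renaming of $\mathrm{aprACP}_R$ nor any new unguarded recursion. Property 1 also removes the duplication of holes by which, as noted in [1], the earlier translation violates Gorla's compositionality requirement.

The next two theorems show that the extra features are needed. The *width* of a derivation is its number of uses of the prefix axiom, that is, the number of components taking part in the step. Let $\pi^-$ be the fragment built from $\mathbf 0$, $\bar xz.\mathbf 0$, input prefix and parallel composition.

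**Theorem 2.** Let $\mathcal T$ translate $\pi^-$ into any instance of $\mathrm{CCS}_\gamma^+$, validly up to strong reduction bisimilarity. Suppose each $C_g$ has finitely many hole occurrences. Then for every $n\ge1$ there is a process $P$ of size $O(n)$ such that $\mathcal T(P)$ reduces in $n$ steps to a state that has a $\tau$-transition, but none with a derivation of width less than $n$.

In particular, there is no valid translation of $\pi^-$ into $\mathrm{CCS}_\gamma$ with finite sums, even with infinitely many unguarded equations.

**Theorem 3.** Without triggering, no translation of the full π-calculus into an instance of $\mathrm{CCS}_\gamma^+$ is valid up to strong reduction bisimilarity, even with infinite sums.

In [1] it is observed that triggering is not expressible in $\mathrm{CCS}_\gamma$. That leaves open whether some other translation could avoid it, which Theorem 3 rules out.

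As in [1], recursion is by agent identifiers, so a hole never occurs inside a recursive definition. Section 6 determines what changes if a recursion binder is added.

### Method

We take from [1] the conditional silent actions and the tagging of private names by position. Conditional actions come from symbolic semantics [5, 6]. Numbering input variables and delaying their instantiation is in the spirit of [4]. The summands of Section 4.1 are a variant of the expansion law [2] and of Milner's commitments [3]. The proof of Theorem 2 extends the idea, used in [1], of counting the branches of a derivation.

The new idea is that **a received name is never stored by the receiver**. Each parallel composition logs only the directions of past transmissions, one of six letters per step. Each component announces what it has sent in the past. A fixed relabelling recomputes the pending substitutions from the log and the announcements.

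As in [1], the action alphabet is infinite and some visible actions produce no barbs.

## 2. The languages

### Source

Let $\mathcal N$ be an infinite set of names. A *condition* $M$ is a finite set of equations between distinct names. We write $[x{=}y]$ for the one-element condition if $x\ne y$, and for $\emptyset$ if $x=y$. Substitution deletes equations that become trivial. Empty conditions and trailing $\mathbf 0$s are omitted.

We treat both source calculi at once:
$$P::=\mathbf 0\mid M\tau.P\mid M\bar xz.P\mid Mx(y).P\mid P+P\mid P|P\mid(\nu y)P\mid A(\vec y)\mid[x{=}y]P .$$
The calculus $\pi_{\rm IM}$ omits the last form. The full π-calculus of [2] has $M=\emptyset$ in all prefixes. Each identifier has an equation $A(\vec x)\stackrel{\rm def}=P_A$ with $\mathrm{fn}(P_A)\subseteq\{\vec x\}$.

We use the standard late semantics [1, 2], up to α-conversion. A prefix with condition $M$ can fire only if $M=\emptyset$. A process has the barb $x$, or $\bar x$, if it can input, or output, on $x$.

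### Target

An instance of $\mathrm{CCS}_\gamma^+$ has a set $\mathcal A$ of visible actions, a subset $\mathcal S\subseteq\mathcal A$, and a commutative partial function $\gamma:(\mathcal A\setminus\mathcal S)^2\rightharpoonup\mathcal S\cup\{\tau\}$. Its terms and their transitions are as follows.

* $\alpha.U\xrightarrow{\alpha}U$, for $\alpha\in\mathcal A\cup\{\tau\}$.
* $\sum_iU_i$ has the transitions of its summands. The empty sum is $\mathbf 0$.
* In $U\|V$ either side may move alone. Also, $U\xrightarrow aU'$ and $V\xrightarrow bV'$ give $U\|V\xrightarrow{\gamma(a,b)}U'\|V'$ when $\gamma(a,b)$ is defined.
* $U\xrightarrow\alpha U'$ gives $U\backslash L\xrightarrow\alpha U'\backslash L$ if $\alpha\notin L$. Here $L\subseteq\mathcal A$.
* $U\xrightarrow\alpha U'$ gives $U[f]\xrightarrow{f(\alpha)}U'[f]$. Here $f:\mathcal A\to\mathcal A\cup\{\tau\}$ and $f(\tau)=\tau$.
* An identifier has the transitions of the closed term that defines it.

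$\mathrm{CCS}_\gamma$ additionally requires $f(\mathcal S)\subseteq\mathcal S\cup\{\tau\}$.

*Triggering* is an extra operator $s{\Rightarrow}U$, where the signal $s$ acts on actions. Its rule is that $U\xrightarrow\alpha U'$ gives $s{\Rightarrow}U\xrightarrow{s\alpha}U'$.

In either language, an occurrence is *guarded* if it lies below a prefix. Recursion is guarded if there is no infinite sequence of identifiers in which each occurs unguarded in the body of its predecessor.

A *reduction* is a $\tau$-transition. *Strong reduction bisimilarity* $\sim_r$ is bisimilarity with respect to reductions. *Strong barbed bisimilarity* $\dot\sim$ also requires related states to have the same barbs.

## 3. The translation

### 3.1 Names, events and histories

Let $\mathcal H=\mathcal N\uplus\mathcal P\uplus\mathcal V$, where
$$\mathcal P=\{p_u:u\in\{0,1,2\}^*\},\qquad \mathcal V=\{v_1,v_2,\dots\}$$
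are the *private names* and the *variables*. Substitutions are functions $\mathcal H\to\mathcal H$. For $y\in\mathcal N$, the substitution $\nu_y$ sends $y$ to $p_\varepsilon$, sends each $p_u$ to $p_{0u}$, and fixes all other names.

An *event* has one of the forms $M\tau$, $M\bar xz$, $Mx?$, with names in $\mathcal H$. An input event $Mx?$ carries no object. The event $[x{=}y]a$ is $a$ with $[x{=}y]$ added to its condition. A further symbol $\iota$, fixed by all substitutions, means *idle*.

A *history* is a word over $\mathcal H$. It lists the objects of a component's past inputs and outputs. If the $m$-th of these is an input, its object is called $v_m$.

### 3.2 Logs

Number the sides of a parallel composition 1 and 2. Throughout, $i$ denotes one side and $j$ the other. A *log* is a word over
$$D=\{\,i!,\ i?,\ i{\triangleright}\ :\ i=1,2\,\}.$$
The letters mean that side $i$ sent to the environment, received from the environment, or sent to side $j$. The letters $i!$ and $i?$ *involve* side $i$, and $i{\triangleright}$ involves both sides.

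A triple $(w,h_1,h_2)$ of a log and two histories is *consistent* if each $|h_i|$ is the number of letters of $w$ that involve side $i$. Its *decoding* $(\lambda_1,\lambda_2,h)$ consists of two substitutions and a history, computed as follows.

Initially $h=\varepsilon$, and $\lambda_i$ fixes $\mathcal N$, sends $p_u$ to $p_{iu}$, and sends all variables to one arbitrary fixed name in $\mathcal N$. Read $w$ from left to right. Each letter consumes the next entry of $h_i$ for every side $i$ it involves. Call that entry $z_i$ and its position $m_i$.

* On $i!$, append $\lambda_i(z_i)$ to $h$.
* On $i?$, let $m=|h|+1$, set $\lambda_i(v_{m_i}):=v_m$, and append $v_m$ to $h$.
* On $i{\triangleright}$, set $\lambda_j(v_{m_j}):=\lambda_i(z_i)$.

Given $\lambda_1,\lambda_2$, the following table combines moves $a_i,a_j$ of the two sides into a log entry $d\in D\cup\{\varepsilon\}$ and a joint move $a$.

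| row | $a_i$ | $a_j$ | $d$ | $a$ |
|---|---|---|---|---|
| 0 | $\iota$ | $\iota$ | $\varepsilon$ | $\iota$ |
| 1 | $M\tau$ | $\iota$ | $\varepsilon$ | $a_i\lambda_i$ |
| 2 | $M\bar xz$ | $\iota$ | $i!$ | $a_i\lambda_i$ |
| 3 | $Mx?$ | $\iota$ | $i?$ | $a_i\lambda_i$ |
| 4 | $M\bar xz$ | $M'x'?$ | $i{\triangleright}$ | $(M\lambda_i\cup M'\lambda_j\cup[\lambda_i(x){=}\lambda_j(x')])\,\tau$ |

### 3.3 Actions

Let $\mathcal A$ be the least set containing:

* $h{:}a$, where $h$ is a history and $a$ is $\iota$ or an event other than the unconditional $\tau$;
* $\log(w,d)$, for $w\in D^*$ and $d\in D\cup\{\varepsilon\}$;
* the pairs $(\xi,-)$, $(-,\eta)$ and $(\xi,\eta)$, for $\xi,\eta\in\mathcal A$.

**By convention, $h{:}\tau$ denotes the silent action $\tau$.**

Let $\mathcal S$ consist of the pairs $(\xi,\eta)$ with $\xi,\eta\in\mathcal A$. Put $\gamma((\xi,-),(-,\eta))=(\xi,\eta)$, symmetrically, and leave $\gamma$ undefined elsewhere.

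The actions $h{:}x?$ and $h{:}\bar xz$, with empty condition and $x\in\mathcal N$, give the barbs $x$ and $\bar x$. No other action gives a barb.

Relabellings are the identity wherever unspecified. A substitution $\sigma$ induces the relabelling $h{:}a\mapsto h\sigma{:}a\sigma$. For a partial map $\Psi$ on $\mathcal A$, and for terms $U,V$, abbreviate
$$U{\restriction}\Psi=(U\backslash(\mathcal A\setminus\operatorname{dom}\Psi))[\Psi],\qquad U\otimes V=U[\xi\mapsto(\xi,-)]\ \|\ V[\eta\mapsto(-,\eta)].$$

For triggering, the signal $[x{=}y]$ sends $\tau$ to $\varepsilon{:}[x{=}y]\tau$. It sends a visible action $h{:}a$, with $a$ an event, to $h{:}[x{=}y]a$. It fixes all other actions.

### 3.4 The additional equation

For $c\in D$, let $f_c$ send $\log(w,d)$ to $\log(cw,d)$. Define
$$\mathit{Log}\stackrel{\rm def}=\log(\varepsilon,\varepsilon).\mathit{Log}+\sum_{d\in D}\log(\varepsilon,d).(\mathit{Log}[f_d]).$$
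Abbreviate $\mathit{Log}_\varepsilon=\mathit{Log}$ and $\mathit{Log}_{cw}=\mathit{Log}_w[f_c]$. By induction on $|w|$, the transitions of $\mathit{Log}_w$ are exactly
$$\mathit{Log}_w\xrightarrow{\log(w,d)}\mathit{Log}_{wd}\qquad(d\in D\cup\{\varepsilon\}).\tag{1}$$

Put
$$\mathit{Done}_z=\mathit{Log}{\restriction}\{\log(\varepsilon,\varepsilon)\mapsto z{:}\iota\},\qquad \mathit{Par}_w(U,V)=((U\otimes V)\otimes\mathit{Log}_w){\restriction}\Phi .$$
The only transition of $\mathit{Done}_z$ is a self-loop labelled $z{:}\iota$.

The partial map $\Phi$ applies only to actions $((\xi_1,\xi_2),\log(w,d))$ in which each $\xi_i$ is a visible action $h_i{:}a_i$ or is "$-$". In the latter case we read $h_i=\varepsilon$ and $a_i=\iota$. It is defined exactly when

* $(w,h_1,h_2)$ is consistent, with decoding $(\lambda_1,\lambda_2,h)$;
* $a_1,a_2,d$ fit a row of the table, with joint move $a$; and
* in the case of row 0, $h\neq\varepsilon$.

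Its value is then $h{:}a$.

### 3.5 The clauses

$$\begin{aligned}
\mathcal T(\mathbf 0)&=\mathbf 0\\
\mathcal T(M\tau.P)&=(\varepsilon{:}M\tau).\mathcal T(P)\\
\mathcal T(M\bar xz.P)&=(\varepsilon{:}M\bar xz).\mathit{Par}_{1!}(\mathit{Done}_z,\mathcal T(P))\\
\mathcal T(Mx(y).P)&=(\varepsilon{:}Mx?).\big(\mathit{Par}_{1!}(\mathit{Done}_y,\mathcal T(P))[\{v_1/y\}]\big)\\
\mathcal T(P+Q)&=\mathcal T(P)+\mathcal T(Q)\\
\mathcal T(P|Q)&=\mathit{Par}_\varepsilon(\mathcal T(P),\mathcal T(Q))\\
\mathcal T((\nu y)P)&=\mathcal T(P)[\nu_y]\\
\mathcal T(A(\vec y))&=A[\{\vec y/\vec x\}],\quad\text{where }A\stackrel{\rm def}=\mathcal T(P_A)\\
\mathcal T([x{=}y]P)&=[x{=}y]{\Rightarrow}\mathcal T(P).
\end{aligned}$$
Only the last clause uses triggering, and it is absent for $\pi_{\rm IM}$.

**Example.** In the translation of $\bar xb\,|\,x(y).(\bar yu\,|\,b(z))$, the actions $\varepsilon{:}\bar xb$ and $\varepsilon{:}x?$ combine into $\tau$, and the outer log becomes $1{\triangleright}$. The left side now idles with label $b{:}\iota$. The right side does not know what it received, and offers $v_1{:}[v_1{=}b]\tau$. Decoding $(1{\triangleright},b,v_1)$ gives $\lambda_2(v_1)=b$, so $\Phi$ turns this offer into the second $\tau$.

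## 4. Proof of Theorem 1

We describe π-transitions by summands (4.1) and target states by configurations (4.2, 4.3), and then match the two descriptions (4.4).

In this section π-processes may use all names in $\mathcal H$. Up to α-conversion, this does not change the reductions or barbs of processes over $\mathcal N$. The phrase *source term* always means a term over $\mathcal N$.

### 4.1 Summands

Let $\equiv$ be the least congruence containing α-conversion and the laws
$$\mathbf 0|P\equiv P,\qquad(\nu x)(\nu y)P\equiv(\nu y)(\nu x)P,$$
$$((\nu y)P)|Q\equiv(\nu y)(P|Q),\qquad Q|(\nu y)P\equiv(\nu y)(Q|P)\qquad(y\notin\mathrm{fn}(Q)).$$
It preserves free names and is closed under substitution. These standard laws are sound for strong congruence [2], so $\equiv$ is contained in $\dot\sim$.

A *summand* is a process $(\nu F)M\mu.R$, where $F$ is a finite set of names and $\mu$ is $\tau$, $\bar xz$ or $x(y)$. Define $P\succ C$, read "$C$ is a summand of $P$", by the following rules and their mirror images. Bound names are chosen fresh and distinct.

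* $M\mu.R\succ M\mu.R$.
* If $P\succ C$, then $P+Q\succ C$ and $(\nu y)P\succ(\nu y)C$.
* If $P_A\{\vec y/\vec x\}\succ C$, then $A(\vec y)\succ C$.
* If $P\succ(\nu F)M\mu.R$, then $[x{=}y]P\succ(\nu F)(M\cup[x{=}y])\mu.R$ and $P|Q\succ(\nu F)M\mu.(R|Q)$.
* If $P\succ(\nu F)M\bar xz.R$ and $Q\succ(\nu F')M'x'(y).R'$, then
$$P|Q\succ(\nu\, F\cup F')(M\cup M'\cup[x{=}x'])\tau.(R\,|\,R'\{z/y\}).$$

Call $(\nu F)M\mu.R$ *enabled* if $M=\emptyset$ and the subject of $\mu$, if any, is not in $F$. A summand has transitions exactly when it is enabled.

**Lemma 1.**

(a) If $P\succ C$, then $\mathrm{fn}(C)\subseteq\mathrm{fn}(P)$.

(b) For any substitution $\theta$, the summands of $P\theta$ are exactly the $C\theta$ with $P\succ C$, with derivations of the same height.

(c) The transitions of $P$ are exactly the transitions of its summands, up to $\equiv$ on the targets. Bound names in labels are taken fresh.

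*Proof.* Parts (a) and (b) follow by induction on derivations. For (b), no rule tests whether two free names are equal, so each rule commutes with capture-avoiding substitution. The identifier case uses $\mathrm{fn}(P_A)\subseteq\{\vec x\}$.

For (c), use induction on the derivation of the transition in one direction, and on that of $P\succ C$ in the other.

* Prefix, sum and identifier are immediate.
* A match $[x{=}y]$ changes nothing if $x=y$. Otherwise it disables all transitions and all summands.
* The transitions of $(\nu y)P$ arise from those of $P$ by the rules RES and OPEN. Those of $(\nu y)C$ arise from those of $C$ by the same rules.
* For a move of one side of a parallel composition, the two targets differ only in whether the idle side lies within the scope of the restrictions. So they are related by $\equiv$.
* A communication summand is enabled iff $M=M'=\emptyset$ and $x=x'$. By freshness, $x=x'$ forces $x\notin F\cup F'$. So the summand is enabled iff both premises are enabled and have the same subject. By induction, this gives precisely the premises of COM (if $z\notin F$) or of CLOSE (if $z\in F$). In both cases the target is $\equiv(\nu\,F\cup F')(R|R'\{z/y\})$. ∎

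### 4.2 Configurations

We define *configurations* $K$ inductively. Each has a history $\mathrm{hs}(K)$, a finite set $\mathrm{pr}(K)\subseteq\mathcal P$ of allocated private names, a π-process $\mathrm{rb}(K)$ called its read-back, and a target term $[\![K]\!]$.

* **A source term $P$** is a configuration, with $\mathrm{hs}=\varepsilon$, $\mathrm{pr}=\emptyset$, $\mathrm{rb}=P$ and target term $\mathcal T(P)$.
* **$\mathrm{done}_z$**, for $z\in\mathcal N$, has $\mathrm{hs}=z$, $\mathrm{pr}=\emptyset$, $\mathrm{rb}=\mathbf 0$ and target term $\mathit{Done}_z$.
* **$K\langle\sigma\rangle$** is a configuration if $\sigma$ is $\{\vec y/\vec x\}$ with all names in $\mathcal N$, or $\sigma=\nu_y$, or $\sigma=\{v_1/y\}$ with $y\in\mathcal N$ and $\mathrm{hs}(K)\ne\varepsilon$. It has $\mathrm{hs}=\mathrm{hs}(K)\sigma$, $\mathrm{rb}=\mathrm{rb}(K)\sigma$ and target term $[\![K]\!][\sigma]$. Its set $\mathrm{pr}$ is $\sigma(\mathrm{pr}(K))$, with $p_\varepsilon$ added if $\sigma=\nu_y$.
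* **$K_1|_wK_2$** is a configuration if $(w,\mathrm{hs}(K_1),\mathrm{hs}(K_2))$ is consistent. Its target term is $\mathit{Par}_w([\![K_1]\!],[\![K_2]\!])$. With decoding $(\lambda_1,\lambda_2,h)$, it has
$$\mathrm{hs}=h,\qquad\mathrm{pr}=\lambda_1(\mathrm{pr}(K_1))\cup\lambda_2(\mathrm{pr}(K_2)),\qquad\mathrm{rb}=\mathrm{rb}(K_1)\lambda_1\,|\,\mathrm{rb}(K_2)\lambda_2 .$$

In the last two cases we say that $\sigma$, respectively $\lambda_i$, *links* the child $K$, respectively $K_i$, to the new configuration. The *known names* of $K$ are
$$\mathrm{kn}(K)=\mathcal N\cup\mathrm{pr}(K)\cup\{v_m:m\le|\mathrm{hs}(K)|\}.$$

**Lemma 2.** The entries of $\mathrm{hs}(J)$ and the free names of $\mathrm{rb}(J)$ lie in $\mathrm{kn}(J)$. If $\theta$ links $K$ to $J$, then $\theta(\mathrm{kn}(K))\subseteq\mathrm{kn}(J)$, and $\theta$ maps $\mathcal P\setminus\mathrm{pr}(K)$ injectively into $\mathcal P\setminus\mathrm{pr}(J)$.

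*Proof.* On $\mathcal P$, a link is either the identity or prepends one tag to the index. The last assertion therefore follows from the definition of $\mathrm{pr}$.

The others are proved by induction on $J$. They are immediate except for $J=K_1|_wK_2$. In that case, each $\lambda_i$ maps $\mathcal N\cup\mathrm{pr}(K_i)\cup\mathcal V$ into $\mathrm{kn}(J)$ at the start of the decoding. Every name subsequently appended to $h$ or assigned to a variable has one of two forms:

* $v_m$ with $m\le|\mathrm{hs}(J)|$;
* $\lambda_i(z_i)$, where $z_i\in\mathrm{kn}(K_i)$ by induction.

So the property of the $\lambda_i$ persists throughout the decoding, and all entries of $h$ lie in $\mathrm{kn}(J)$. The claim about $\mathrm{rb}(J)$ follows. ∎

Configurations have transitions labelled by events, generated by these rules.

* **Prefix.**
$$M\tau.P\xrightarrow{M\tau}P,\qquad M\bar xz.P\xrightarrow{M\bar xz}\mathrm{done}_z|_{1!}P,\qquad Mx(y).P\xrightarrow{Mx?}(\mathrm{done}_y|_{1!}P)\langle\{v_1/y\}\rangle .$$
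* **Sum and match.** If a source term has $P\xrightarrow aK$, then $P+Q\xrightarrow aK$, $Q+P\xrightarrow aK$ and $[x{=}y]P\xrightarrow{[x=y]a}K$.
* **Unfolding.** The source terms $(\nu y)P$, $P|Q$ and $A(\vec y)$ have the transitions of $P\langle\nu_y\rangle$, $P|_\varepsilon Q$ and $P_A\langle\{\vec y/\vec x\}\rangle$, respectively.
* **Substitution.** If $K\xrightarrow aK'$, then $K\langle\sigma\rangle\xrightarrow{a\sigma}K'\langle\sigma\rangle$.
* **Parallel.** Take one of rows 1–4, with the decoding belonging to $K_1|_wK_2$. Suppose that for $k=1,2$, either $K_k\xrightarrow{a_k}K_k'$, or $a_k=\iota$ and $K_k'=K_k$. Then $K_1|_wK_2\xrightarrow aK_1'|_{wd}K_2'$.

**Lemma 3.** If $K\xrightarrow aK'$, then $K'$ is a configuration and $\mathrm{pr}(K)\subseteq\mathrm{pr}(K')$. Writing $h=\mathrm{hs}(K)$, the history of $K'$ is $h$ if $a=M\tau$, is $hz$ if $a=M\bar xz$, and is $hv_{|h|+1}$ if $a=Mx?$.

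*Proof.* Use induction on the derivation. The prefix cases follow by decoding the log $1!$. Source terms and their unfoldings have empty history, and source terms have $\mathrm{pr}=\emptyset$; this handles sum, match and unfolding. The substitution case holds because each permitted $\sigma$ fixes all variables and histories never shrink.

In the parallel case, by induction, the histories that grow are exactly those of the sides involved in $d$. So consistency is preserved. The new decoding is the old one followed by the step for $d$, or is unchanged if $d=\varepsilon$. That step has the stated effect on the history. ∎

### 4.3 Configurations and target terms

**Lemma 4.** Let $h=\mathrm{hs}(K)$. The transitions of $[\![K]\!]$ are exactly:

* $[\![K]\!]\xrightarrow{h:a}[\![K']\!]$, for each $K\xrightarrow aK'$;
* $[\![K]\!]\xrightarrow{h:\iota}[\![K]\!]$, if $h\ne\varepsilon$.

*Proof.* We show that the idle loop exists by induction on $K$, that the other listed transitions exist by induction on configuration derivations, and that there are no others by induction on target derivations. All three use the following case analysis.

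The cases of $\mathbf 0$, prefixes, $\mathrm{done}_z$ and $K\langle\sigma\rangle$ are immediate from the definitions. The arguments of a sum or match are source terms. They have empty history and hence no idle transitions, so the target rules for sum and triggering give exactly the configuration rules. The translations of $(\nu y)P$ and $P|Q$ are literally the target terms of their unfoldings. The term $A[\{\vec y/\vec x\}]$ has the same transitions as $\mathcal T(P_A)[\{\vec y/\vec x\}]$.

Now let $K=K_1|_wK_2$. A $\tau$ of either child passes through all the surrounding operators and leaves the other child and the log unchanged. This is row 1 with $M=\emptyset$.

Every other transition must pass the restriction to $\operatorname{dom}\Phi$. It therefore involves $\mathit{Log}_w$ and at least one child. By induction, a participating child announces its true history. Since $w$ determines the lengths of both histories, consistency allows a child to be absent iff its history is empty. By induction, a child can idle iff its history is nonempty.

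Thus each child has exactly one way of standing still, and $\Phi$ always computes the decoding belonging to $K$. By (1), rows 1–4 now give precisely the remaining instances of the parallel rule.

Row 0 gives the idle loop, and applies only if $h\neq\varepsilon$. Conversely, if $h\ne\varepsilon$, then some child has a nonempty history and can participate, so the loop exists. ∎

### 4.4 Configurations and summands

For an event $a$, let $a^{(m)}$ be the prefix $Mx(v_m)$ if $a=Mx?$, and $a$ itself otherwise. For a transition $t=(K\xrightarrow aK')$, put
$$F_t=\mathrm{pr}(K')\setminus\mathrm{pr}(K),\qquad C_t=(\nu F_t)\,a^{(|\mathrm{hs}(K)|+1)}.\mathrm{rb}(K').$$

**Lemma 5.** Up to α-conversion and $\equiv$ on continuations, the summands of $\mathrm{rb}(K)$ are exactly the $C_t$, where $t$ ranges over the transitions of $K$.

*Proof.* We show that each $C_t$ is a summand by induction on the derivation of $t$. We show the converse by induction on the height of the summand's derivation, and secondarily on the size of $K$. Lemma 1(b) allows substitutions to be removed without increasing that height. Both inductions use the rule-by-rule correspondence below.

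*Passing through a link.* Suppose $\theta$ links $K$ to $J$, and $t=(K\xrightarrow aK')$ corresponds to a summand of $\mathrm{rb}(K)$. Put $n=|\mathrm{hs}(K)|+1$ and $m=|\mathrm{hs}(J)|+1$. Let $\theta'$ be $\theta$ updated by $v_n\mapsto v_m$ if $a$ is an input, and let $\theta'=\theta$ otherwise.

By Lemmas 1(a) and 2, the free names of $C_t$ lie in $\mathrm{kn}(K)$ and are mapped into $\mathrm{kn}(J)$. The displayed binders of $C_t$ are $F_t$ and, for an input, $v_n$. They are mapped by $\theta'$ injectively to names outside $\mathrm{kn}(J)$. Hence no capture occurs, and
$$C_t\theta=(\nu\,\theta(F_t))\,(a\theta)^{(m)}.(\mathrm{rb}(K')\theta').\tag{2}$$
By Lemma 2, the binders displayed in (2) are fresh for $\mathrm{rb}(J)$.

*Substitution.* Let $J=K\langle\sigma\rangle$. By Lemma 1(b), the summands of $\mathrm{rb}(J)$ are the $C_t\sigma$. Here $m=n$ and $\sigma'=\sigma$, and the newly allocated names are $\sigma(F_t)$. So (2) is the summand assigned to $J\xrightarrow{a\sigma}K'\langle\sigma\rangle$.

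*Parallel.* Let $J=K_1|_wK_2$. The summands of the two components of $\mathrm{rb}(J)$ are given by (2) with $\theta=\lambda_1$ and $\theta=\lambda_2$.

Suppose only side $i$ moves, by $t$ (rows 1–3). The new decoding has substitutions $\lambda_i'$ and $\lambda_j$, and the newly allocated names are $\lambda_i(F_t)$. So the summand assigned to the joint transition is (2) with $\mathrm{rb}(K_j)\lambda_j$ placed beside the continuation. This is the one-sided rule for summands.

Suppose side $i$ outputs $z$ by $t$, and side $j$ inputs by $t'$ (row 4). The sets $\lambda_i(F_t)$ and $\lambda_j(F_{t'})$ have different leading tags, so they are disjoint. Both are fresh for $\mathrm{rb}(J)$. The communication rule for summands therefore applies. It binds their union, which is the set of newly allocated names, and it produces the condition in row 4.

With $n=|\mathrm{hs}(K_j)|+1$, the two components of its continuation are $\mathrm{rb}(K_i')\lambda_i$ and
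$$\big(\mathrm{rb}(K_j')\,\lambda_j[v_n\mapsto v_m]\big)\{\lambda_i(z)/v_m\}=\mathrm{rb}(K_j')\,\lambda_j[v_n\mapsto\lambda_i(z)].$$
The equality holds because no other free name of $\mathrm{rb}(K_j')$ is sent to $v_m$. The update on the right is exactly the decoding step for $i{\triangleright}$. So the continuation is $\mathrm{rb}(K_1'|_{w\,i\triangleright}K_2')$, as required.

These are all the rules for summands of a parallel composition, and all the rules for transitions of $J$.

*Prefixes.* The three prefix rules give
$$M\tau.P,\qquad M\bar xz.(\mathbf 0|P),\qquad Mx(v_1).(\mathbf 0|P\{v_1/y\}).$$
Each agrees with the unique summand of the source term.

*Restriction.* A transition of $(\nu y)P$ comes from a transition $t$ of $P$ and allocates $\{p_\varepsilon\}\cup\nu_y(F_t)$. By (2), its assigned summand is $(\nu p_\varepsilon)(C_t\nu_y)$. Since $\mathrm{fn}(C_t)\subseteq\mathcal N$, this is an α-variant of $(\nu y)C_t$.

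*Remaining cases.* The terms $P|Q$ and $A(\vec y)$ have the same history, allocated names and summands as their unfoldings, so the cases above apply. The rules for sum and match are the same on both sides. The configurations $\mathbf 0$ and $\mathrm{done}_z$ have neither transitions nor summands. ∎

### 4.5 Conclusion of the proof

For a configuration $K$ with empty history, put $Q_K=(\nu\,\mathrm{pr}(K))\,\mathrm{rb}(K)$. By Lemmas 3 and 5, the summands of $Q_K$ are, up to $\equiv$,
$$(\nu\,\mathrm{pr}(K'))\,a^{(1)}.\mathrm{rb}(K')\qquad\text{for }K\xrightarrow aK'.$$

*Reductions.* By Lemma 1(c), the reducts of $Q_K$ are, up to $\equiv$, the $Q_{K'}$ with $K\xrightarrow\tau K'$. By Lemma 4, the reducts of $[\![K]\!]$ are the $[\![K']\!]$ for the same $K'$. These $K'$ again have empty history.

*Barbs.* By Lemmas 1(a), 2 and 5, the subject of an input or output event $a$ lies in $\mathcal N\cup\mathrm{pr}(K')$. So its summand is enabled iff its condition is empty and its subject lies in $\mathcal N$. This is exactly when $\varepsilon{:}a$ gives a barb. Hence $Q_K$ and $[\![K]\!]$ have the same barbs.

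It follows that
$$\{(Q,[\![K]\!]) : \mathrm{hs}(K)=\varepsilon,\ Q\mathrel{\dot\sim}Q_K\},$$
together with its converse, is a strong barbed bisimulation. Taking $K=P$ gives $P\mathrel{\dot\sim}\mathcal T(P)$.

Properties 1–3 are read off from Section 3. For property 4, an identifier that occurs unguarded in $\mathcal T(P_A)$ either is $\mathit{Log}$ or occurs unguarded in $P_A$. No identifier occurs unguarded in the body of $\mathit{Log}$. So guardedness is preserved.

A prefix has one transition, and every other operator used preserves finiteness of the set of transitions. Well-founded induction on unguarded dependence, together with structural induction, now gives finite branching. ∎

## 5. Lower bounds

In this section the target has no triggering. The arguments work for any partial communication function on $\mathcal A$, including one that allows multiway synchronisation directly. We use two facts about a context $E[X]$.

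**(G)** Suppose all occurrences of $X$ are guarded and $E[U_0]\xrightarrow\tau V$. Then there is a context $E'$ with $V=E'[U_0]$ and $E[U]\xrightarrow\tau E'[U]$ for all $U$.

This holds because a derivation never looks below a prefix.

**(U)** Suppose some occurrence of $X$ is unguarded. Obtain $E^*[X,Y]$ by replacing that occurrence with $Y$ and resolving all sums above it in its favour. If $U$ reduces to $U'$ in $m\ge1$ steps, then $E[U]$ reduces to $E^*[U,U']$ in $m$ steps.

This holds because no operator other than a prefix can block or rename $\tau$.

Let $\mathcal T$ be valid up to $\sim_r$. Fix a name $c$, let $y\ne c$, and put $Q_1=\bar cc\,|\,c(z)$. The process $Q_1$ can reduce, and $c(y).Q_1$ cannot. By (U), every hole occurrence in $C_{c(y)}$ is therefore guarded.

For each name $a$, choose a reduction of $\mathcal T(\bar ca\,|\,c(y).\mathbf 0)$. By (G), it gives a context $E_{y,a}$ such that, for every $Q$,
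$$\mathcal T(\bar ca\,|\,c(y).Q)\xrightarrow\tau E_{y,a}[\mathcal T(Q)]\ \sim_r\ \mathbf 0\,|\,Q\{a/y\}.\tag{3}$$
The equivalence holds because the source process has only one reduct.

### Proof of Theorem 3

Take distinct names $c,x,y$. The process $\tau.\mathbf 0$ can reduce, and $[x{=}y]\tau.\mathbf 0$ cannot. By (U), the hole of $C_{[x=y]}$ occurs only guarded. The same is then true in $E_{y,x}[C_{[x=y]}[X]]$.

By (3), this context can reduce when filled with $\mathcal T(\tau.\mathbf 0)$, but not when filled with $\mathcal T(\mathbf 0)$. This contradicts (G). ∎

### Proof of Theorem 2

A *skeleton* is a finite term built from target operators and variables, in which no variable occurs twice. A context with finitely many hole occurrences is a skeleton whose variables have been filled with holes and closed terms. If it contains an infinite sum, first group the hole-free summands into one closed summand. This affects neither behaviour nor widths.

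Induction on a skeleton $G$ gives a third fact.

**(S)** A derivation of $G[U_1,\dots,U_r]\xrightarrow\alpha V$ of width $k$ uses transitions $U_l\to U_l'$ of at most $k$ arguments. Put $U_l'=U_l$ for the unused arguments. Then $V=G'[U_1',\dots,U_r']$, where $G'$ arises from $G$ by deleting prefixes and resolving sums. In particular, there are only finitely many possible $G'$. The derivation remains valid, with the same $G'$, if the unused arguments are replaced by arbitrary terms.

*Step 1: finitely many shapes.* Fix $y\ne c$. By compositionality,
$$\mathcal T(\bar ca\,|\,c(y).Q)=C_|\big[\mathcal T(\bar ca),\,C_{c(y)}[\mathcal T(Q)]\big].$$
The right side has a skeleton that is independent of $a$ and $Q$, and the positions of $\mathcal T(Q)$ in it are fixed. By (S), as $a$ varies, the contexts $E_{y,a}$ have only finitely many *shapes*. Here a shape is a skeleton together with the positions of the hole. Two contexts of the same shape differ only in their closed arguments.

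By (3), $E_{y,a}[\mathcal T(Q_1)]$ can reduce and $E_{y,a}[\mathcal T(\mathbf 0)]$ cannot. By (G), $E_{y,a}$ has an unguarded hole occurrence. Choose one such occurrence for each shape, and use it to form $E_{y,a}^*$.

*Step 2: a chain of forwarded names.* Choose $y_0\ne c$. For $l=1,\dots,n$, use the pigeonhole principle to choose two distinct new names $y_l,b_l$ such that $E_{y_{l-1},y_l}$ and $E_{y_{l-1},b_l}$ have the same shape.

For $s\in\{0,1\}^n$, let $a_l=y_l$ if $s_l=1$, and $a_l=b_l$ otherwise. Define
$$P_0^s=\bar y_0c\,|\,y_n(z),\qquad P_l^s=\bar ca_l\,|\,c(y_{l-1}).P_{l-1}^s .$$
The first $n$ reductions of $P_n^s$ are uniquely determined. Apart from $\mathbf 0$ components, they lead to $\bar ec\,|\,y_n(z)$. Here $e=y_n$ if $s=1^n$. Otherwise $e=b_l$ for the least $l$ with $s_l=0$. So a further reduction is possible iff $s=1^n$.

*Step 3: the corresponding target states.* Define
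$$V_1^s=E_{y_0,a_1}[\mathcal T(P_0^s)],\qquad V_l^s=E^*_{y_{l-1},a_l}[\mathcal T(P_{l-1}^s),V_{l-1}^s]\quad(l\ge2).$$
By (3), (U) and induction, $\mathcal T(P_l^s)$ reduces to $V_l^s$ in $l$ steps. Validity and Step 2 give
$$V_n^s\text{ can reduce}\iff s=1^n.\tag{4}$$

Call a family of terms indexed by $s$ *separated* if it has the form $G[W_1^s,\dots,W_r^s]$ for a single skeleton $G$, where each argument depends on at most one coordinate of $s$.

The constant family $\mathcal T(P_0^s)$ is separated. Both $\mathcal T(P_l^s)$ and $V_l^s$ are obtained by inserting earlier families into a context of fixed shape whose closed arguments depend only on $s_l$. By induction, all these families are separated.

*Step 4: counting participants.* Write $V_n^s$ in separated form. Suppose a reduction of $V_n^{1^n}$ has a derivation of width less than $n$. By (S), it uses fewer than $n$ arguments. So there is a coordinate $l$ on which no used argument depends.

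Change $s_l$ to 0. By (S), the derivation remains valid, which contradicts (4). This proves the first assertion, with $P=P_n^{1^n}$.

Finally, consider $\mathrm{CCS}_\gamma$. There, a derivation with label in $\mathcal A\setminus\mathcal S$ has width 1, and every derivation has width at most 2. This follows by induction, because only actions outside $\mathcal S$ synchronise, and labels in $\mathcal S\cup\{\tau\}$ stay in that set under relabelling. A context with only finite sums is finite. Taking $n=3$ proves the second assertion. ∎

## 6. Recursion binders

One can also upgrade $\mathrm{CCS}_\gamma$ by allowing holes inside recursion. Add a binder $\mathrm{rec}\,Z.E$, which has the transitions of $E\{\mathrm{rec}\,Z.E/Z\}$. Call the binder *guarded* if all occurrences of $Z$ in $E$ are guarded.

**Proposition 4.**

(a) Theorem 2 remains true if guarded binders are added to the target.

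(b) Let $\mathcal N$ be countable. With unguarded binders, $\pi_{\rm IM}$ has a translation into $\mathrm{CCS}_\gamma$ that is valid up to $\dot\sim$, has finite contexts containing each hole once, and has one equation for each source equation.

*Proof.* (a) Unfolding a binder affects neither behaviour nor widths. Unfolding an outermost guarded binder that is not itself below a prefix decreases the number of binders that are not below a prefix. So finitely many unfoldings put all binders of a skeleton below prefixes.

Rename duplicated argument variables apart, repeating the corresponding arguments. This preserves separatedness. Facts (G), (U) and (S) hold for the resulting skeletons. Perform this normalisation before each use of them; the proof is otherwise unchanged.

(b) We use the main theorem of [1]. Its valid translation has one equation per source equation. Its contexts are finite and contain each hole once, except that input prefixes are translated by contexts of the form
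$$\sum_{n\in\mathbb N}a_n.(X[f_n]).$$
We replace these by the familiar device of generating a sum through unguarded recursion.

Add non-communicating actions $\star_n$ and $(n,a)$, for $n\in\mathbb N$ and each old visible action $a$. Put $(n,a)$ in $\mathcal S$ iff $a\in\mathcal S$. Define $\mathrm{CCS}_\gamma$ relabellings by
$$\begin{aligned}
\mathit{in}&:\ a\mapsto(0,a),\\
\mathit{up}&:\ \star_n\mapsto\star_{n+1},\quad(n,a)\mapsto(n+1,a),\\
\mathit{out}&:\ \star_n\mapsto a_n,\quad(n,a)\mapsto f_n(a).
\end{aligned}$$
Replace the sum by
$$\big(\mathrm{rec}\,Z.(\star_0.(X[\mathit{in}])+Z[\mathit{up}])\big)[\mathit{out}].$$
This context has exactly one transition for each $n$. It is labelled $a_n$ and leads to $X[\mathit{in}][\mathit{up}]^n[\mathit{out}]$. That stack of relabellings acts as $f_n$ on old actions.

Take the least relation between new and old terms that relates corresponding identifiers and is closed under the common operators and under two pairs of contexts: the replacement paired with the sum, and the stack paired with $[f_n]$. Induction on derivations shows that it is a strong bisimulation. It relates the new translation of each process to the old one. ∎

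The following table records when $\pi_{\rm IM}$, over countably many names, has a valid translation with finite sums.

| Recursion in the target | $\mathrm{CCS}_\gamma$ | $\mathrm{CCS}_\gamma^+$ |
|---|---|---|
| identifiers | no (Theorem 2) | yes (Theorem 1) |
| identifiers and guarded binders | no (Proposition 4a) | yes |
| identifiers and arbitrary binders | yes (Proposition 4b) | yes |

The translation of Proposition 4(b), like that of [1], is infinitely branching already for $x(y).\mathbf 0$. The translation of Theorem 1 is finitely branching whenever the source recursion is guarded.
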